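\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem*{Th*}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}^{\infty}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MSPL}{\mathrm{MSPL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Top}{\mathrm{Top}}
\let\le\leqslant
\let\ge\geqslant

\title[Topological and smooth realization of cycles]{The gap between topological and smooth manifolds in the problem of realization of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Thom, every closed oriented topological manifold is the image of a smooth one under a map of non-zero degree. Let $d(n)$ be the least positive integer that serves as such a degree for all $n$-manifolds. It is the largest factor that can be saved in Steenrod's realization problem by allowing topological manifolds. The general estimates in that problem give only $\ln d(n)=O(n\ln n)$. We prove that
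\[
\ln d(n)=-\left(\frac{\zeta'(2)}{2\zeta(2)}+\frac{\ln 2}{6}\right)n+\zeta\!\left(\frac12\right)\sqrt{\frac n2}+o(\sqrt n).
\]
The exponent of an odd prime $p$ in $d(n)$ is $n/(2p^2-2)+O(\log_p n)$, and it is positive exactly when $n\ge 2p^2+2$. In particular, degree one is always possible if and only if $n\le 19$.
\end{abstract}
\maketitle

\section{Introduction}

Steenrod asked whether a class $x\in H_n(X;\Z)$ must have the form $f_*[M]$ for a closed oriented manifold $M$ and a map $f\colon M\to X$ (see \cite{Eil}). For smooth manifolds, Thom \cite{Thom} showed that this can fail, but that it always holds for a positive multiple of $x$. Write $k_{\SO}(x)$ for the least positive integer $k$ such that $kx$ is realized by a smooth manifold, and $k_{\Top}(x)$ for the same number for topological manifolds. Realizable classes form a subgroup, so $k_{\Top}(x)$ divides $k_{\SO}(x)$. To measure how much the answer to Steenrod's question depends on smoothness, one has to solve the following problem.
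\[
\parbox[c]{14cm}{Find the least positive integer $d(n)$ such that every closed oriented topological $n$-manifold receives a map of degree $d(n)$ from a closed oriented smooth $n$-manifold.}
\]
Put $d(M)=k_{\SO}([M])$. Then $d(n)$ is the least common multiple of the numbers $d(M^n)$, and $k_{\SO}(x)$ divides $d(n)k_{\Top}(x)$ for every $n$-dimensional class $x$. Our main result gives the growth of $d(n)$, with its second term. Here $\zeta$ is the Riemann zeta function.

\begin{Th}\label{main}
As $n\to\infty$,
\[
\ln d(n)=\alpha n+\zeta\!\left(\tfrac12\right)\sqrt{n/2}+o(\sqrt n),\qquad
\alpha=\sum_{p\ \mathrm{prime},\ p>2}\frac{\ln p}{2(p^2-1)}=-\frac{\zeta'(2)}{2\zeta(2)}-\frac{\ln2}{6}.
\]
In particular, $d(n)^{1/n}\to e^{\alpha}=1.1846\ldots$
\end{Th}

We recall the earlier work. Let $k_{\SO}(n)$ be the least common multiple of $k_{\SO}(x)$ over all $n$-dimensional classes. It is finite by Thom's theorem and odd by Novikov's \cite{Nov}. Since $d(n)$ divides $k_{\SO}(n)$, it too is finite and odd. Brumfiel and Buchstaber estimated $k_{\SO}(n)$ from above in 1969. Rozhdestvenskii showed that their estimate is asymptotically sharp. We write $\nu_p$ for the $p$-adic valuation and $[\,\cdot\,]$ for the integer part.

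\begin{Th*}[Rozhdestvenskii \cite{Roz}]
For an odd prime $p$ and $n\ge3$,
\[
\sum_{i\ge1}\left[\frac{n-1}{2p^i}\right]\le\nu_p\bigl(k_{\SO}(n)\bigr)\le\left[\frac{n-3}{2(p-1)}\right].
\]
\end{Th*}

Thus $\ln k_{\SO}(n)\sim\frac12n\ln n$. The obstructions used in \cite{Roz} are the differentials of the Atiyah--Hirzebruch spectral sequence for $K$-theory. At odd primes they vanish on fundamental classes of topological manifolds, by Sullivan's orientation theorem \cite{Sul}. So they give no lower bound for $d(n)$. Nor does non-smoothability by itself. For example, the PL manifolds with no smooth homotopy model considered in \cite{Klein}, which have the cohomology of a product of two spheres, satisfy $d(M)=1$. Indeed, so does every manifold with torsion-free homology \cite{Nov}.

The fact that $d(n)>1$ for some $n$ goes back to the work of Brumfiel, Peterson and Tsuchiya on PL cobordism; see \cite{Tsu}, and \cite{MM,Rud} for background. We recall a proof in Lemma~\ref{example} and claim no novelty for it. I know of no earlier determination of the order of growth of $d(n)$.

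Theorem~\ref{main} follows from two results at a single prime.

\begin{Th}\label{local}
Let $p$ be an odd prime and $n\ge2p^2+2$. Then
\[
\frac{n}{2(p^2-1)}-4\log_pn\le\nu_p\bigl(d(n)\bigr)\le\frac{n}{2(p^2-1)}+\log_pn.
\]
\end{Th}

\begin{Th}\label{small}
An odd prime $p$ divides $d(n)$ if and only if $n\ge2p^2+2$. If $n<2p^3-2p^2$, then
\[
\left[\frac{n}{2p^2+2}\right]\le\nu_p\bigl(d(n)\bigr)\le\left[\frac{n+2p-2}{2p^2-2}\right].
\]
The left inequality holds for all $n$.
\end{Th}

\begin{Cor}
Every closed oriented topological manifold of dimension at most $19$ receives a map of degree one from a smooth manifold. For $20\le n\le27$ one has $d(n)=3$.
\end{Cor}

\begin{Cor}
For every $n$ there is a connected closed oriented PL $n$-manifold $M$ with $d(M)=d(n)$. So the three theorems hold for PL manifolds too, and $d(n)$ is the maximum of $k_{\SO}(x)/k_{\Top}(x)$ over all $n$-dimensional classes.
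\end{Cor}
\begin{proof}
Oriented PL and topological bordism agree away from $2$ \cite{KS}. So every closed oriented topological manifold receives a map from a PL manifold whose degree is a power of $2$. Hence each of the finitely many non-zero numbers $\nu_p(d(n))$ is attained on a connected PL manifold. Their connected sum maps with degree one to each summand.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{main} from Theorems~\ref{local} and~\ref{small}]
We must estimate
\[
\ln d(n)-\alpha n=\sum_{p>2}\Bigl(\nu_p\bigl(d(n)\bigr)-\frac{n}{2(p^2-1)}\Bigr)\ln p.
\]
Fix $0<\delta<1/2$; implied constants may depend on $\delta$. Each prime $p\le\delta\sqrt n$ contributes at most $4\ln n$ in absolute value. By the prime number theorem, these primes contribute at most $(8\delta+o(1))\sqrt n$ in total.

For large $n$, Theorem~\ref{small} applies to all $p>\delta\sqrt n$, and both fractions in it equal $n/(2p^2)+O(n^{-1/2})$. So $\nu_p(d(n))=[n/(2p^2)]$ unless $p=\sqrt{n/(2k)}+O(1)$ for one of boundedly many positive integers $k$. The exceptions contribute $O(\ln n)$. Writing $\{\,\cdot\,\}$ for the fractional part, we find that the primes $p>\delta\sqrt n$ contribute
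\[
-\sum_{p>\delta\sqrt n}\Bigl\{\frac{n}{2p^2}\Bigr\}\ln p+O(\ln n)=-\sqrt n\int_\delta^\infty\Bigl\{\frac1{2x^2}\Bigr\}dx+o(\sqrt n),
\]
again by the prime number theorem. Now let $\delta\to0$. The formula $\zeta(s)=-s\int_0^\infty\{t\}t^{-s-1}dt$, valid for $0<s<1$, shows that the integral tends to $-\zeta(1/2)/\sqrt2$.
\end{proof}

We do not determine the exact value of $d(n)$ in general.

The paper is arranged as follows. Section~2 concerns homology classes that lift to $\BP\wedge j$, where $j$ is the connective image-of-$J$ spectrum. We show that such a class becomes smoothly realizable after multiplication by about $p^{n/(2p^2-2)}$, and PL realizable after multiplication by a power of $p$ not exceeding $pn$. Both facts come from one auxiliary spectrum with vanishing $Q_1$-homology. Bounding torsion exponents by a vanishing line is a classical method of Adams; see \cite{Mat} for its use in a related problem.

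Section~3 proves a divisibility theorem for homomorphisms between formal group laws. In Section~4 we use it to construct a spherical class that vanishes in $j$-homology and has large order in smooth bordism. Attaching a cell along this class gives the lower bound. The idea of taking examples from the spaces of an $\Omega$-spectrum comes from \cite{Roz}, and the relation we use in their homology is that of Ravenel and Wilson \cite{RW1}. Section~5 contains the upper bound and the proof of Theorem~\ref{small}.

\section{Classes that lift to the image of $J$}

From now on $p$ is an odd prime and $q=2p-2$. Spectra are $p$-local. Homology of pointed spaces is reduced, and $H_*$ without coefficients means homology modulo $p$.

\subsection{Notation and known results}
Call a connective spectrum $G$ \emph{unital} if an isomorphism $\pi_0G=\Zp$ is fixed. Call a map unital if it is the identity on $\pi_0$. A class in $H_n(X;\Zp)$ is \emph{$G$-realizable} if it comes from $G_n(X)$ under the unique unital map $G\to H\Zp$. We use the following standard facts; see \cite{MM,Rav}.

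\begin{itemize}
\item There are unital maps $\BP\to\MU\to\MSO\to\BP$. So $\nu_p(k_{\SO}(x))$ is the least $e$ for which $p^ex$ is $\BP$-realizable. The ring spectrum $\MSPL$ represents oriented PL bordism and receives a ring map from $\MSO$. So there is a unital map $\BP\wedge\MSPL\to\MSPL$.

\item We write $\BP_*=\Zp[v_1,v_2,\ldots]$ with Araki's generators. Let $\ell$ be the Adams summand of connective $K$-theory, with $\ell_*=\Zp[v]$ and $|v|=q$. There is a ring map $\BP\to\ell$ with $v_1\mapsto v$ and $v_h\mapsto0$ for $h\ge2$. (The resulting formal group law is strictly isomorphic to the usual one on $\ell_*$, since at $v=1$ both are Lubin--Tate laws for the prime element $p$.)

\item Let $\psi\colon\ell\to\ell$ be the Adams operation associated with a primitive root modulo $p^2$. It is a ring map, $\psi v=rv$, and $\nu_p(r^k-1)=1+\nu_p(k)$. One has $\psi-1=v\theta$ for a map $\theta\colon\ell\to\Sigma^q\ell$. The fibre of $\theta$ is the unital spectrum $j$.

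\item Let $A$ be the Steenrod algebra and $\mathcal E\subset A$ the exterior algebra on the Milnor primitives $Q_0,Q_1,\ldots$, where $|Q_i|=2p^i-1$. In terms of the conjugate Milnor generators,
\[
H_*\BP=\F_p[\bar\xi_1,\bar\xi_2,\ldots]=A_*\square_{\mathcal E_*}\F_p,\qquad H_*\ell=H_*\BP\otimes\Lambda(\bar\tau_2,\bar\tau_3,\ldots).
\]
To obtain $H_*H\Zp$ one also adjoins $\bar\tau_1$. Each $Q_i$ acts as a derivation, with $Q_i\bar\xi_k=0$ and $Q_i\bar\tau_k=\pm\bar\xi_{k-i}^{\,p^i}$ for $k\ge i$.

\item An $\mathcal E$-module is \emph{$Q_i$-acyclic} if $\ker Q_i=\operatorname{im}Q_i$. Its tensor product with any module is then $Q_i$-acyclic. A bounded below module that is $Q_i$-acyclic for all $i\le h$ is free over $\Lambda(Q_0,\ldots,Q_h)$ \cite{AM}.
\end{itemize}

We also need the following theorem, which was conjectured by Peterson.

\begin{Th*}[Tsuchiya {\cite[Theorem 4-1]{Tsu}}]
The annihilator in $A$ of the Thom class $U\in H^0\MSPL$ is the left ideal generated by $Q_0$ and $Q_1$.
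\end{Th*}

For $i\ge2$ it follows that the unit of the algebra $H_*\MSPL$ is in the image of the derivation $Q_i$. Hence $H_*\MSPL$ is $Q_i$-acyclic for all $i\ge2$.

\begin{Lem}\label{homj}
Let $n\ge p^2$ and $\lambda=[\log_pn]$. For $0<m\le n$ the group $H_m(j;\Zp)$ is annihilated by $p^\lambda$. For $0<m<p^2q-1$ it is annihilated by $p$.
\end{Lem}
\begin{proof}
We have $\pi_*(\BP\wedge\ell)=\Zp[v,t_1,t_2,\ldots]$. Rescale $t_1$ by a unit so that $pt_1=v-v_1$. Then $\psi t_1=t_1+\frac{r-1}{p}v$. So the subring $\Zp[v,t_1]$ is preserved by $\theta=(\psi-1)/v$. Let $t\in H_q(\ell;\Zp)$ be the image of $t_1$. Then $v$ maps to $pt$, and
\[
\theta(t^k)=\frac{r^k-1}{p}\,t^{k-1}.
\]

The $Q_0$-homology of $H_*\ell$ is $\F_p[\bar\xi_1]$, and $t$ reduces to a non-zero multiple of $\bar\xi_1$. By the Bockstein spectral sequence, $H_*(\ell;\Zp)=\Zp[t]\oplus T$, where $pT=0$ and $T\cong\operatorname{im}Q_0$. Both summands are preserved by $\theta$.

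So for $m>0$ the group $H_m(j;\Zp)$ is an extension of a subgroup of $T_m$ by the cokernel of $\theta$ in degree $m+1-q$. This cokernel is a quotient of $T_{m+1-q}$, with an additional summand $\Z/p^{\nu_p(k)}$ when $m+1=qk$. If $m\le n$, then $k\le n/p$, so $\nu_p(k)\le\lambda-1$. Since $\lambda\ge2$, the first claim follows.

In degrees less than $2p^3-2$, the group $T$ is concentrated in degrees divisible by $q$. So if $m+1<p^2q$, at most one end of the extension is non-zero. Also $\nu_p(k)\le1$ in this range. This gives the second claim.
\end{proof}

\subsection{Construction of the spectrum $C$}
Let $V\subset H_*\ell$ be spanned by the monomials $\bar\xi^I$ in which every exponent is less than $p$. The formula $Q_1\bar\tau_k=\pm\bar\xi_{k-1}^{\,p}$ shows that $V$ maps isomorphically to the $Q_1$-homology of $H_*\ell$. Hence $H_*\ell/V$ is $Q_1$-acyclic. Its lowest class is $\bar\xi_1^{\,p}$, in degree $pq$.

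The map $\pi_*(\BP\wedge\BP)\to H_*\BP$ is onto. So each monomial $\bar\xi^I\in V$ lifts to $\pi_*(\BP\wedge\ell)$; we lift $1$ to $1$. Multiplication by these lifts gives the first map in a cofibre sequence
\begin{equation}\label{cof}
\bigvee_I\Sigma^{|\bar\xi^I|}\BP\longrightarrow\BP\wedge\ell\longrightarrow C.
\end{equation}
In homology the first map is $H_*\BP$-linear. Its composite with the augmentation $H_*\BP\otimes H_*\ell\to H_*\ell$ takes the generator of the $I$th summand to $\bar\xi^I$. By adjunction, it is therefore obtained from $V\subset H_*\ell$ by applying the exact functor $A_*\square_{\mathcal E_*}-$. Thus
\[
H_*C\cong A_*\square_{\mathcal E_*}(H_*\ell/V).
\]

\begin{Lem}\label{van}
Let $W$ be a bounded below spectrum of finite type. Suppose that $H_*W$ is $Q_0$-acyclic and vanishes below degree $m$.
\begin{enumerate}
\item For $n\ge m$, the group $\pi_n(C\wedge W)$ is annihilated by $p^e$, where $e=\left[\frac{n-m+q}{2p^2-2}\right]$.
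\item If $H_*W$ is also $Q_i$-acyclic for all $i\ge2$, then $\pi_*(C\wedge W)$ is annihilated by $p$.
\end{enumerate}
\end{Lem}
\begin{proof}
The spectrum $W$ is rationally trivial. So the groups in question are finite $p$-groups, and the Adams spectral sequence converges to them. By change of rings, its second term is $\operatorname{Ext}^{s,t}_{\mathcal E}(N,\F_p)$, where $N$ is dual to $(H_*\ell/V)\otimes H_*W$. The module $N$ vanishes below degree $m+pq$.

If $N$ is free over $\mathcal E_h=\Lambda(Q_0,\ldots,Q_h)$, then
\[
\operatorname{Ext}^{s,t}_{\mathcal E}(N,\F_p)\cong\operatorname{Ext}^{s,t}_{\Lambda(Q_{h+1},Q_{h+2},\ldots)}(\F_p\otimes_{\mathcal E_h}N,\F_p).
\]
This group vanishes for $t-s<m+pq+s(2p^{h+1}-2)$.

The module $N$ is $Q_0$-acyclic and $Q_1$-acyclic, so we may take $h=1$. In stem $n$ this leaves only the filtrations $0\le s\le(n-m-pq)/(2p^2-2)$. There are $e$ of them, because $2p^2-2=pq+q$. This proves (1). In case (2) we may take any $h$, so only $s=0$ remains.
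\end{proof}

\subsection{Application to smooth and PL realization}

\begin{Th}\label{key}
Let $X$ be a finite connected CW complex, $n\ge p^2$ and $\lambda=[\log_pn]$. Suppose that $x\in H_n(X;\Zp)$ is $(\BP\wedge j)$-realizable.
\begin{enumerate}
\item The class $p^ex$ is $\BP$-realizable for $e=\left[\frac{n}{2p^2-2}\right]+\lambda$.
\item If $n<p^2q$, the same holds for $e=\left[\frac{n+q}{2p^2-2}\right]$.
\item The class $p^{\lambda+1}x$ is $\MSPL$-realizable.
\end{enumerate}
\end{Th}
\begin{proof}
Let $J=\BP\wedge(j/S)$, where $j/S$ is the cofibre of the unit $S\to j$. The composite $\BP\to\BP\wedge j\to\BP\wedge\ell\to C$ is null by \eqref{cof}. So $\BP\wedge j\to C$ factors through a map $\gamma\colon J\to C$.

Let $W$ be a connective spectrum and $y\in\pi_n(\BP\wedge j\wedge W)$. Write $\bar y\in H_n(W;\Zp)$ and $y'\in\pi_n(J\wedge W)$ for its images. We make two observations.

(a) \emph{If $p^e\gamma_*y'=0$, then $p^e\bar y$ is $\BP$-realizable.} Indeed, the image of $p^ey$ in $\pi_n(\BP\wedge\ell\wedge W)$ then comes from the wedge in \eqref{cof}. The unital map $\BP\wedge\ell\to H\Zp$ is null on every summand with $I\ne0$, by connectivity. So the component with $I=0$ realizes $p^e\bar y$.

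(b) \emph{Let $\bar H$ be the fibre of $S\to H\Zp$. Then $p^\lambda\gamma_*y'$ comes from $\pi_n(C\wedge\bar H\wedge W)$.} Indeed, $p^\lambda$ annihilates $H_n(J\wedge W;\Zp)$, by Lemma~\ref{homj} and the split K\"unneth sequence. So $p^\lambda y'$ has zero Hurewicz image and lifts to $\pi_n(J\wedge\bar H\wedge W)$.

The $Q_0$-homology of $H_*H\Zp$ is spanned by $1$. So $H_*\bar H$ is $Q_0$-acyclic. It vanishes below degree $q-1$.

To prove (1), take $W=\Sigma^\infty X$ and choose $y$ with $\bar y=x$. Lemma~\ref{van}(1) applies to $\bar H\wedge W$ with $m=q$. Now use (b) and then (a).

To prove (3), take $W=\MSPL\wedge X$ and replace $y$ by its image under the unit of $\MSPL$. By Tsuchiya's theorem, Lemma~\ref{van}(2) applies to $\bar H\wedge W$. By (b) and (a), the class $p^{\lambda+1}x$ is $(\BP\wedge\MSPL)$-realizable. Hence it is $\MSPL$-realizable.

To prove (2), return to $W=\Sigma^\infty X$. A homology decomposition of $J$ gives a finite spectrum $Z$ with $H_m(Z;\Zp)=0$ for $m\ge n$, and a map $Z\to J$ that is an isomorphism on $H_m(-;\Zp)$ for $m<n$. Since $X$ is connected, $y'$ comes from $\pi_n(Z\wedge X)$. By Lemma~\ref{homj}, $p$ annihilates $H_*(Z;\Zp)$. So the homology of the Spanier--Whitehead dual $DZ$ is $Q_0$-acyclic and vanishes below degree $-n$. By Lemma~\ref{van}(1), $p^e$ annihilates $\pi_0(C\wedge DZ)=[Z,C]$. Thus $p^e\gamma_*y'=0$, and (a) applies.
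\end{proof}

\section{Divisibility of $b_0^w$}

Let $R=v_2^{-1}\BP_*/(v_1)=\Zp[v_2^{\pm1},v_3,v_4,\ldots]$. Let $F$ and $L$ be the $p$-typical formal group laws over $R$ and $\ell_*$ induced from $\BP_*$. By the defining property of Araki's generators,
\[
[p]_L(s)=ps+_Lvs^p,\qquad[p]_F(s)=ps+_Fv_2s^{p^2}+_Fv_3s^{p^3}+_F\cdots.
\]
Over the ring $R[v,b_0,b_1,\ldots]$ put $b(s)=\sum^F_{k\ge0}b_ks^{p^k}$. Let $\rho_i$ be the coefficient of $s^{p^{i+1}}$ in
\begin{equation}\label{series}
\bigl(b(ps)+_Fb(vs^p)\bigr)-[p]_F\bigl(b(s)\bigr).
\end{equation}
This series vanishes whenever $b$ is a homomorphism from $L$ to $F$. Define
\[
B=R[v,b_0,b_1,\ldots]/(\rho_0,\rho_1,\ldots),
\]
and let $B^+$ be the ideal generated by the $b_k$. The ring $B$ is bigraded, with
\[
\deg b_k=(p^k,1),\qquad\deg v=(p-1,0),\qquad\deg v_h=(0,1-p^h).
\]
We call the first component of the bidegree the \emph{weight}.

The first term of \eqref{series} is the $F$-sum of all $p^{p^k}b_ks^{p^k}$ and $v^{p^k}b_ks^{p^{k+1}}$. The second is the $F$-sum of all $pb_ks^{p^k}$ and $v_hb_k^{p^h}s^{p^{k+h}}$ with $h\ge2$. Therefore, with $b_{-1}=0$,
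\begin{equation}\label{rel}
\rho_i=v^{p^i}b_i-\varepsilon_ipb_{i+1}-v_2b_{i-1}^{p^2}+T_i,\qquad\varepsilon_i=1-p^{p^{i+1}-1}.
\end{equation}
Here $T_i$ is an $R$-linear combination of products of at least two factors from the list
\begin{equation}\label{list}
pb_k\ \ (k\le i),\qquad v^{p^k}b_k\ \ (k\le i-1),\qquad b_k^{p^2}\ \ (k\le i-2).
\end{equation}
The terms $v_hb_k^{p^h}$ with $h\ge3$ are of this form and are included in $T_i$.

\begin{Lem}\label{tf}
The ring $B$ is torsion-free, and $B\otimes\Q=(R\otimes\Q)[v,b_0]$.
\end{Lem}
\begin{proof}
Over $\Q$, the relation $\rho_i$ expresses $b_{i+1}$ through the preceding variables. This gives the second claim.

Consider a solution of $\rho_0=\dots=\rho_m=0$ in a field of characteristic $p$. We claim that
\[
b_0=\dots=b_{m-1}=0,\qquad vb_m=0.
\]
For $m=0$ this follows from $\rho_0\equiv vb_0\pmod p$. If it holds for $m-1$, then $T_m=0$, so $v^{p^m}b_m=v_2b_{m-1}^{p^2}$. Multiplying by $b_{m-1}$ gives $b_{m-1}=0$, since $v_2$ is invertible. Then $vb_m=0$, as claimed.

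Thus, for every $m$, the reductions of $\rho_0,\ldots,\rho_m$ modulo $p$ cut out a set of codimension $m+1$. They involve only finitely many variables, and localized polynomial rings over a field are Cohen--Macaulay. So these reductions form a regular sequence.

Finally, suppose that a ring $P$ has no $p$-torsion and that $\rho$ is not a zero divisor in $P/p$. If $px=\rho y$, then $y=py'$, and so $x=\rho y'$. Hence $P/\rho$ has no $p$-torsion. Apply this to $\rho_0,\rho_1,\ldots$ in turn and pass to the limit.
\end{proof}

\begin{Th}\label{div}
Let $w\ge1$. Then $b_0^w\in p^aB$, where $a$ is the least non-negative integer satisfying
\begin{equation}\label{a}
(p^2-1)a\ge w-(p^2+1)\bigl([\log_pw]+1\bigr).
\end{equation}
\end{Th}
\begin{proof}
For a monomial $b^I$, let $|I|$ be the sum of its exponents. Define the \emph{level} of the expression $p^kb^I$ to be $(p^2-1)k+|I|$. Let $B_m$ be the ideal generated by the expressions of level at least $m$. These ideals are homogeneous, and $B_mB_{m'}\subset B_{m+m'}$.

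The elements $pb_k$ and $b_k^{p^2}$ lie in $B_{p^2}$. By induction on $i$, formulas \eqref{rel} and \eqref{list} give
\[
T_i\in B_{2p^2},\qquad v^{p^i}b_i\in B_{p^2}.
\]
Now multiply the relation $\rho_{i+1}=0$ by $b_i^2$. Its first term becomes
\[
v^{p^{i+1}}b_{i+1}b_i^2=v^{p^{i+1}-2p^i}\,b_{i+1}\bigl(v^{p^i}b_i\bigr)^2\in B_{2p^2+1}.
\]
Therefore
\begin{equation}\label{rule}
b_i^{p^2+2}\equiv-\varepsilon_{i+1}v_2^{-1}\,p\,b_i^2b_{i+2}\pmod{B_{p^2+3}}.
\end{equation}
Both sides have level $p^2+2$, and the right side has fewer factors $b_k$.

Take an element of $B_m$ of weight $w$, where $m\ge w$. Apply \eqref{rule} as long as possible. Modulo $B_{m+1}$, the element becomes an $R[v]$-linear combination of expressions $p^kb^I$ of level at least $m$ in which all exponents are at most $p^2+1$. Only the variables $b_i$ with $p^i\le w$ can occur. So $|I|\le(p^2+1)([\log_pw]+1)$, which forces $k\ge a$. Thus, in weight $w$,
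\[
B_m\subset p^aB+B_{m+1}\qquad(m\ge w).
\]
Every monomial of weight $w$ has $|I|\le w$. So in this weight $B_m\subset p^aB$ once $m\ge w+(p^2-1)a$. Since $b_0^w\in B_w$, the theorem follows.
\end{proof}

\section{Proof of the lower estimate}

Let $E=v_2^{-1}\BP$. Write $\underline E_{2k}$ for the base point component of the $2k$th space of its $\Omega$-spectrum, where $k\in\Z$. By Wilson's theorem \cite{Wil}, the even spaces of the $\Omega$-spectrum of $\BP$ have torsion-free homology concentrated in even degrees. The same holds for $\underline E_{2k}$, which is a telescope of such spaces. Consequently $\ell_*(\underline E_{2k})$ and $\BP_*(\underline E_{2k})$ are torsion-free and concentrated in even degrees.

Let $Y_k$ be the mapping cone of the map
\[
v_1\colon\underline E_{2k+q}\longrightarrow\underline E_{2k}.
\]
This infinite loop map is injective on rational homotopy groups, and hence on rational homology. So it is injective on $\ell_*$ and on $\BP_*$. The groups $\ell_*(Y_k)$ and $\BP_*(Y_k)$ are the respective cokernels. In particular,
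\begin{equation}\label{even}
\ell_m(Y_k)=0\quad\text{for odd }m.
\end{equation}
The evaluation map $\Sigma^\infty\underline E_{2k}\to\Sigma^{2k}E$ and the action of $\BP$ on $E$ give a homomorphism $\BP_*(\underline E_{2k})\to E_{*-2k}$. It takes the image of $\BP_*(\underline E_{2k+q})$ into $v_1E_*$. So it induces a homomorphism
\[
\mathrm{ev}\colon\BP_*(Y_k)\longrightarrow R.
\]
An element $e\in E_{m-2k}=\pi_m(\underline E_{2k})$, with $m>0$, defines a map $S^m\to Y_k$. The value of $\mathrm{ev}$ on its Hurewicz image is $e$ modulo $v_1$.

\begin{Lem}\label{hopf}
There is an injective $\ell_*$-linear map $\Pi\colon B^+\to\bigoplus_k\ell_*(Y_k)$ with the following properties.
\begin{enumerate}
\item It takes elements of bidegree $(w,k)$ to $\ell_{2w+2}(Y_{k+1})$.
\item Its image is preserved by $\theta$.
\item For homogeneous $e\in E_*$ and $w\ge1$, the element $\Pi(eb_0^w)$ is the Hurewicz image of the map from $S^{2w+2}$ defined by $e$.
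\end{enumerate}
\end{Lem}
\begin{proof}
Let $W$ be a pointed space, $g\in E^{2k}(W)$ and $z\in\ell_m(W)$. The double suspension of $g$ gives a map $\Sigma^2W\to\underline E_{2k+2}\to Y_{k+1}$. Denote by $\langle g,z\rangle\in\ell_{m+2}(Y_{k+1})$ the image of $\Sigma^2z$ under this map. The pairing is natural in $W$ and $\ell_*$-linear in $z$, and $\theta\langle g,z\rangle=\langle g,\theta z\rangle$. It is additive in $g$, because $\Sigma^2W$ is a suspension. It vanishes if $g$ is a multiple of $v_1$.

Take $W=(\CP)^m_+$, with orientation classes $x_1,\ldots,x_m\in E^2(W)$. Let $\beta_i\in\ell_{2i}(\CP_+)$ be the basis dual to the powers of the orientation class of $\ell$, and put $\beta(s)=\sum_{i\ge0}\beta_is^i$. Let $P^+$ be the ideal generated by the variables $c_i$ in $P=R[v,c_1,c_2,\ldots]$. Define an $\ell_*$-linear map on $P^+$ by
\[
\Pi(e\,c_{i_1}\cdots c_{i_m})=\langle e\,x_1\cdots x_m,\ \beta_{i_1}\times\dots\times\beta_{i_m}\rangle.
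\]
By naturality, the right side is symmetric in the indices. It depends only on $e$ modulo $v_1$. It is zero if some index is zero, so the image of $\Pi$ is spanned by all the elements $\langle e\,x_1\cdots x_m,z\rangle$ with $m\ge1$. This image is therefore preserved by $\theta$.

Put $c(s)=\sum_{i\ge1}c_is^i$. For every homogeneous power series $f$ over $E_*$ without constant term,
\begin{equation}\label{subst}
\Pi\bigl(f(c(s_1),\ldots,c(s_m))\bigr)=\bigl\langle f(x_1,\ldots,x_m),\ \beta(s_1)\times\dots\times\beta(s_m)\bigr\rangle.
\end{equation}
For a monomial, this follows from naturality under diagonals and projections, since the diagonal takes $\beta(s)$ to $\beta(s)\times\beta(s)$. The general case follows by additivity, as each coefficient is computed on a finite skeleton.

The multiplication of $\CP$ pulls $x$ back to $x_1+_Fx_2$, where for a moment $F$ is taken over $E_*$. It pushes $\beta(s_1)\times\beta(s_2)$ forward to $\beta(s_1+_Ls_2)$. Apply \eqref{subst} to $f=e\,(x_1+_Fx_2)x_3\cdots x_m$. We find that $\Pi$ vanishes on the ideal $\mathfrak a\subset P$ generated by the coefficients of
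\[
c(s_1+_Ls_2)-\bigl(c(s_1)+_Fc(s_2)\bigr).
\]
This is the relation of \cite{RW1}, taken modulo decomposables.

Over $P/\mathfrak a$, the series $c$ is a homomorphism between $p$-typical formal group laws. So it is a $p$-typical curve and has the form $\sum^Fb_ks^{p^k}$, with $b_0=c_1$ (see \cite{Haz}). The coefficients $b_k$ satisfy the relations $\rho_i$. We obtain a surjection $B^+\to P^+/\mathfrak a$, and hence a map $\Pi$ on $B^+$ with properties (1) and (2). Property (3) follows by restriction to $(S^2)^w\subset(\CP)^w$.

By Lemma~\ref{tf}, it is enough to check injectivity over $\Q$. We have
\[
B^+\otimes\Q=\bigoplus_{w\ge1}(R\otimes\Q)[v]\,b_0^w,\qquad\ell_*(Y_k)\otimes\Q=\Q[v]\otimes H_*(Y_k;\Q).
\]
If $e$ is non-zero in $R$, then $\mathrm{ev}$ shows that the spherical class in (3) has infinite order in $\BP$-homology. So this class is non-zero in rational homology. Different pairs $(w,k)$ give different homology groups, and injectivity follows.
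\end{proof}

\begin{Lem}\label{sphere}
Let $w$ and $a$ be as in Theorem~\ref{div}. Let $\sigma\colon S^{2w+2}\to Y=Y_{w+1}$ be defined by $1\in E_0$. Then the Hurewicz image of $\sigma$ is zero in $j_{2w+2}(Y)/p^a$ and has order $p^a$ in $\BP_{2w+2}(Y)/p^a$.
\end{Lem}
\begin{proof}
The second claim holds because $\mathrm{ev}$ takes this image to $1\in R$.

By Theorem~\ref{div}, $b_0^w=p^ay$ for some $y\in B$. Since $B$ and $B/B^+=R[v]$ are torsion-free, $y$ is homogeneous and lies in $B^+$. Thus the Hurewicz image of $\sigma$ in $\ell_{2w+2}(Y)$ is $p^a\Pi(y)$. The operation $\theta$ vanishes on spherical classes, so $p^a\theta\Pi(y)=0$. But $\theta\Pi(y)$ lies in the image of $\Pi$, which is torsion-free by Lemmas~\ref{tf} and~\ref{hopf}. Hence $\theta\Pi(y)=0$, and $\Pi(y)$ lifts to $j_{2w+2}(Y)$. By \eqref{even}, the map $j_{2w+2}(Y)\to\ell_{2w+2}(Y)$ is injective. The first claim follows.
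\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{local}]
Write $n=2w+3+i$ with $i\in\{1,2\}$, and put $\lambda=[\log_pn]\ge2$. With $a$, $Y$ and $\sigma$ as above, let
\[
Y'=Y\wedge(S^i\cup_{p^a}e^{i+1}),\qquad\sigma'\colon S^{n-1}\xrightarrow{\ \Sigma^i\sigma\ }Y\wedge S^i\subset Y',\qquad X=Y'\cup_{\sigma'}e^n.
\]
By Lemma~\ref{sphere}, the Hurewicz image of $\sigma'$ is zero in $j_{n-1}(Y')$ and has order $p^a$ in $\BP_{n-1}(Y')$. Call the image of a class of $H_n(X;\Zp)$ in $H_n(X,Y';\Zp)=\Zp$ its \emph{index}. The exact sequences of the pair $(X,Y')$ show two things. There is a $j$-realizable class $x$ of index $1$. The index of every $\BP$-realizable class is divisible by $p^a$.

The lift of $x$ to $j_n(X)$ comes from a finite connected subcomplex. By Theorem~\ref{key}(3), the class $p^{\lambda+1}x$ is $\MSPL$-realizable. So there is a closed oriented PL manifold $M^n$, with a map to $X$, such that the image of $[M]$ has index $mp^{\lambda+1}$ with $p\nmid m$. The class $d(M)[M]$ is smoothly realizable. Therefore $\nu_p(d(M))\ge a-\lambda-1$.

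We have $w\ge(n-5)/2$ and $(p^2+1)/(p^2-1)\le5/4$. So \eqref{a} gives
\[
\nu_p\bigl(d(n)\bigr)\ge\frac{n}{2(p^2-1)}-\frac5{16}-\frac94(\lambda+1)\ge\frac{n}{2(p^2-1)}-4\lambda.\qedhere
\]
\end{proof}

\section{Proof of the upper estimate and results in small dimensions}

The next lemma is a consequence of Sullivan's odd-primary splitting of the classifying space for topological bundles \cite{Sul}, \cite[Chapter 5]{MM}. We recall the argument.

\begin{Lem}\label{sull}
The fundamental class of a closed oriented topological manifold $M^n$ is $\ell$-realizable and $(\BP\wedge j)$-realizable.
\end{Lem}
\begin{proof}
All bundles are regarded as $p$-local stable spherical fibrations of virtual dimension zero. By Sullivan's theorem, together with \cite{KS}, the normal bundle $\nu$ of $M$ has a Thom class in $KO[1/2]$. Lift it to the connective cover and project to the Adams summand. This gives a Thom class $U_\nu\in\ell^0(M^\nu)$ and proves the first claim.

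For a fibration $\xi$ with an $\ell$-Thom class $U_\xi$, define a class $\chi(\xi)$ in the $q$th $\ell$-cohomology group of the base by $\theta U_\xi=\chi(\xi)U_\xi$. For the universal complex bundle, $\chi$ is a map $BU_{(p)}\to\Omega^\infty\Sigma^q\ell$. Its restriction to the factor $\Omega^\infty\Sigma^q\ell$ of $BU_{(p)}$ is an equivalence. Indeed, by Adams's computation \cite{Ad}, its effect on $\pi_{2m}$, where $m=(p-1)k$, is congruent modulo $p$ to multiplication by $\pm(r^k-1)\mathrm B_m/m$. Here $\mathrm B_m$ is the Bernoulli number, and the multiplier is a unit by von Staudt's theorem.

So there is a map $\eta\colon M\to BU_{(p)}$ with $\chi(\eta)=\chi(\nu)$. The Thom class $U'=U_\nu U_\eta^{-1}$ of $\nu-\eta$ is fixed by $\psi$, which means that $v\theta U'=0$. Multiplication by $v$ is injective on $\ell^q(M^{\nu-\eta})$, because $H^{-1}(M^{\nu-\eta};\Zp)=0$. Hence $U'$ lifts to $j$. The Pontryagin--Thom map and the diagonal give the required class
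\[
S^n\to M^\nu\to M^\eta\wedge M^{\nu-\eta}\wedge M_+\to\MU\wedge j\wedge M_+\to\BP\wedge j\wedge M_+.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{local}]
A closed topological manifold has the homotopy type of a finite CW complex \cite{KS}. Apply Lemma~\ref{sull} and Theorem~\ref{key}(1) to each of its components.
\end{proof}

For small dimensions we use the following results of Ravenel and Wilson \cite{RW2} on $K=K(\Z/p,2)$ and $K'=K(\Z/p^\infty,2)$.
\begin{itemize}
\item The annihilator of the fundamental class $\iota\in\BP_2(K)$ is $(p,v_1)$.
\item Both spaces are acyclic for the Morava $K$-theory $K(1)$.
\item The groups $K(2)_*K$ and $K(2)_*K'$ are concentrated in even degrees, and the first injects into the second.
\end{itemize}

\begin{Lem}\label{onto}
If $X$ is a connected CW complex and $n\le2p^2+1$, then $\BP_n(X)\to\ell_n(X)$ is onto.
\end{Lem}
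\begin{proof}
Below degree $2p^3-2$, the fibre of $\BP\to\ell$ agrees with $\Sigma^{2p^2-2}\BP$, mapped to $\BP$ by $v_2$. So the cokernel is the kernel of $v_2$ on $\BP_i(X)=H_i(X;\Zp)$, where $i=n-2p^2+1\le2$. Let $z$ be a non-zero element of this group, so that $i=1$ or $2$. There is a map $X\to K(\Z/p^\infty,i)$ taking $z$ to the element $1/p$ of $\Z/p^\infty$. It suffices to show that $v_2$ does not annihilate this element.

For $i=1$, the group $\BP_*K(\Z/p^\infty,1)\cong\BP_{*+1}(\CP)\otimes\Z/p^\infty$ has no $v_2$-torsion.

For $i=2$, we use the Landweber exact theory $E(2)$. By exactness and the first result above, $\iota$ is non-zero in $E(2)_2(K)$. Let $D$ be the cofibre of $K\to K'$. It is rationally acyclic and $K(1)$-acyclic, and $K(2)_*D$ is concentrated in even degrees. So $v_1$ acts both injectively and locally nilpotently on the even part of $(E(2)/p)_*D$, which must vanish. In turn, $p$ acts both injectively and locally nilpotently on the odd part of $E(2)_*D$, which must vanish too. Hence $\iota$ remains non-zero in $E(2)_2(K')$, where $v_2$ is invertible.
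\end{proof}

\begin{Lem}\label{example}
There are a connected closed oriented PL manifold $M$ of dimension $2p^2+2$ and a class $u\in H^3(M)$ with $Q_2u\ne0$. For such a manifold, $p^k$ divides $d(M^k\times N)$ for every $k\ge1$ and every non-empty closed oriented manifold $N$.
\end{Lem}
\begin{proof}
Let $W=K(\Z/p,3)$, with fundamental class $\iota$, and put $z=Q_2\iota$. Then $Q_0Q_1z\ne0$. To see this, substitute for $\iota$ the product of the one-dimensional generators on $(B\Z/p)^3$. The result is $\pm\det(y_a^{p^b})$, where the $y_a$ are the polynomial generators and $0\le b\le2$. So $z$ generates a free module over $\mathcal E_1=\Lambda(Q_0,Q_1)$.

By Tsuchiya's theorem, $AU\otimes H^*W\cong A\otimes_{\mathcal E_1}H^*W$. Hence $U\otimes z$ generates a free $A$-submodule of $H^*(\MSPL\wedge W)$. A free cyclic submodule of the cohomology of a connective spectrum of finite type splits off an Eilenberg--Mac Lane summand \cite{Mar}. So $U\otimes z$ is non-zero on some element of $\MSPL_{2p^2+2}(W)$. A component of a representing manifold gives $M$ and $u$.

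Let $G$ be a ring spectrum under $\MU$ with $G_*=\Zp[v_2^{\pm1}]$ and $G/p=K(2)$; see \cite[Chapter V]{EKMM}. For a connected closed oriented $m$-manifold $M'$, let $\omega_{M'}\in G^m(M')$ be the pull-back of the generator under a degree one map to $S^m$. The first differential in the Atiyah--Hirzebruch spectral sequence for $K(2)$ is $v_2Q_2$, up to a unit. Since $Q_2u$ generates the top cohomology group of $M$, the class $\omega_M$ maps to zero in $K(2)^*(M)$. So $\omega_M$ is divisible by $p$.

We may assume that $N$ is connected. Then $\omega_{M^k\times N}=\omega_M^{\times k}\times\omega_N$ is divisible by $p^k$. A smooth manifold mapping to $M^k\times N$ with degree $d$ defines a class in $G$-homology on which $\omega_{M^k\times N}$ takes the value $d\in G_0=\Zp$. Hence $p^k$ divides $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
If $n\le2p^2+1$, then $p\nmid d(n)$ by Lemmas~\ref{sull} and~\ref{onto}, and both inequalities hold. Let $n\ge2p^2+2$. Apply Lemma~\ref{example} with $k=[n/(2p^2+2)]$, taking for $N$ a sphere or a point. This gives the left inequality and shows that $p\mid d(n)$. The right inequality follows from Lemma~\ref{sull} and Theorem~\ref{key}(2).
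\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} J.\,F. Adams, \emph{On the groups $J(X)$. II}, Topology \textbf{3} (1965), 137--171.

\bibitem{AM} J.\,F. Adams, H.\,R. Margolis, \emph{Modules over the Steenrod algebra}, Topology \textbf{10} (1971), 271--282.

\bibitem{Eil} S. Eilenberg, \emph{On the problems of topology}, Ann. of Math. \textbf{50} (1949), 247--260.

\bibitem{EKMM} A.\,D. Elmendorf, I. Kriz, M.\,A. Mandell, J.\,P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Amer. Math. Soc., 1997.

\bibitem{Haz} M. Hazewinkel, \emph{Formal groups and applications}, Academic Press, 1978.

\bibitem{KS} R.\,C. Kirby, L.\,C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton Univ. Press, 1977.

\bibitem{Klein} J.\,R. Klein, \emph{On Poincar\'e spaces which are not manifolds}, arXiv:2611.11463.

\bibitem{MM} I. Madsen, R.\,J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Princeton Univ. Press, 1979.

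\bibitem{Mar} H.\,R. Margolis, \emph{Eilenberg--Mac Lane spectra}, Proc. Amer. Math. Soc. \textbf{43} (1974), 409--415.

\bibitem{Mat} A. Mathew, \emph{Torsion exponents in stable homotopy and the Hurewicz homomorphism}, Algebr. Geom. Topol. \textbf{16} (2016), 1025--1041.

\bibitem{Nov} S.\,P. Novikov, \emph{Homotopy properties of Thom complexes}, Mat. Sb. \textbf{57} (1962), 407--442.

\bibitem{Rav} D.\,C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem{RW1} D.\,C. Ravenel, W.\,S. Wilson, \emph{The Hopf ring for complex cobordism}, J. Pure Appl. Algebra \textbf{9} (1977), 241--280.

\bibitem{RW2} D.\,C. Ravenel, W.\,S. Wilson, \emph{The Morava $K$-theories of Eilenberg--MacLane spaces and the Conner--Floyd conjecture}, Amer. J. Math. \textbf{102} (1980), 691--748.

\bibitem{Roz} V. Rozhdestvenskii, \emph{A lower bound in the problem of realization of cycles}, arXiv:2303.10240.

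\bibitem{Rud} Yu.\,B. Rudyak, \emph{On Thom spectra, orientability, and cobordism}, Springer, 1998.

\bibitem{Sul} D. Sullivan, \emph{Geometric topology: localization, periodicity and Galois symmetry. The 1970 MIT notes}, Springer, 2005.

\bibitem{Thom} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem{Tsu} A. Tsuchiya, \emph{Characteristic classes for PL micro bundles}, Nagoya Math. J. \textbf{43} (1971), 169--198.

\bibitem{Wil} W.\,S. Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson cohomology. Part I}, Comment. Math. Helv. \textbf{48} (1973), 45--55.

\end{thebibliography}

\end{document}
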